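\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\msL}{\mathscr{L}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Regularity Principles for Nonconvex Functionals]{Regularity Principles for Vectorial Minimizers of Nonconvex Functionals with Orthogonal Symmetry}
\author{Claude}
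\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that symmetry under the Orthogonal Group forces interior regularity of vectorial minimizers, in all dimensions and with no convexity of any kind.

If the integrand is invariant under the Orthogonal Group of the target, minimizers are locally bounded. This holds for measurable coefficients and in the optimal range of $(p,q)$-growth. Under $p$-growth they are also continuous outside an $\mathcal H^{n-p}$-null set. If the integrand is, at infinity, homogeneous, of class $C^1$ and invariant under the Orthogonal Group of the domain, minimizers are H\"older continuous everywhere.

Both proofs replace a projection by a composition of reflections. Examples show that boundedness cannot be improved to continuity in the first result, nor H\"older to Lipschitz continuity in the second.
\end{abstract}

\maketitle

\section{Introduction.}

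Fix an open set $\Om\subseteq\R^n$, $n\geq2$, an integer $N\geq1$ and a Carath\'eodory integrand $\msL$. We study the \emph{local minimizers} of
\begin{equation}\label{E}
E(u,\Om)\ :=\ \int_\Om \msL\big(x,u(x),Du(x)\big)\,dx .
\end{equation}
These are the maps $u\in W^{1,1}_\loc(\Om;\R^N)$ with $\msL(\cdot,u,Du)\in L^1_\loc(\Om)$ such that $E(u,U)\leq E(v,U)$ whenever $U\Subset\Om$ is open and $v\in W^{1,1}_\loc(\Om;\R^N)$ agrees with $u$ outside $U$.

When $N=1$, the growth condition
\begin{equation}\label{growth}
|P|^p\ \leq\ \msL\ \leq\ \La\,(1+|P|^p)
\end{equation}
with $p>1$ is enough for H\"older continuity, by the theorem of Giaquinta--Giusti \cite{GG}. Neither convexity nor differentiability plays a role. When $N>1$, even boundedness fails. Counterexamples are due to De Giorgi \cite{DG} for quadratic integrands with measurable coefficients, and to \v Sver\'ak--Yan \cite{SY} for smooth, uniformly convex, autonomous ones. The classical exception is the structure $\msL=g(|P|)$ of Uhlenbeck \cite{U}. To find other structures which exclude singularities, even at the level of continuity, is an open problem raised in Mingione's survey \cite{Mi}.

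An integrand $g(|P|)$ has two independent symmetries:
\begin{equation}\label{sym}
\msL(OP)=\msL(P),\ \ O\in O(N),\qquad\qquad \msL(PO)=\msL(P),\ \ O\in O(n).
\end{equation}
We settle the problem of boundedness for the first symmetry class, and the problem of continuity for the asymptotically homogeneous members of the second. The first symmetry alone gives \emph{local boundedness} and continuity off a small set (Theorems \ref{RP1} and \ref{RP1b}). The second alone gives \emph{H\"older continuity everywhere}, if the principal part of $\msL$ is $C^1$ (Theorem \ref{RP2}). No convexity, quasiconvexity, monotonicity or ellipticity is assumed.

The closest earlier results known to us are the following. Local boundedness has been proved for systems and integrands of diagonal or radial type; see Meier \cite{Me}, Cupini--Marcellini--Mascolo \cite{CMM} and Behn--Diening--Nowak--Scharle \cite{BDNS}. Special polyconvex integrands are treated by Cupini--Leonetti--Mascolo \cite{CLM} and Carozza--Gao--Giova--Leonetti \cite{CGGL}. H\"older continuity is proved by Cupini--Focardi--Leonetti--Mascolo \cite{CFLM} for integrands that split into components. It is proved by Bul\'\i\v cek--Frehse \cite{BF} and Bul\'\i\v cek--Frehse--Steinhauer \cite{BFS} for a class containing many isotropic integrands, under pointwise ellipticity conditions on $\partial_P\msL$. In each of these works some form of convexity, monotonicity or ellipticity makes a truncation or a variation decrease the energy. Our range of exponents for boundedness is the optimal one found for $N=1$ by Hirsch--Sch\"affner \cite{HS}.

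The key idea comes from Katzourakis \cite{K}. He proved Maximum Principles for nonconvex functionals by approximating the projection onto a convex set with \emph{Folding Maps}. These are piecewise isometries, so they preserve an invariant energy. Interior regularity requires a strict gain, and we obtain one in two ways. In the target, we fold onto a ball with one added vertex. The projection is constant on the normal cone of the vertex, and all the energy carried by that cone can be removed. In the domain, we fold the radial variable onto a thin shell. This replaces the homogeneous extension of the boundary values, and the two orientations of the fold cancel the first order cost of a damping factor.

The other tools are borrowed: De Giorgi's iteration and slicing (see \cite{Gi}), and radial cut-off functions chosen by the Sobolev inequality on spheres, as in \cite{BS,HS}. We do not classify all the structures which yield regularity. In particular, we do not decide whether minimizers of $\int a(x)|Du|^p$ with measurable $a$ are continuous everywhere.

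Section \ref{S2} is purely geometric and builds the comparison maps. Section \ref{S3} contains the main results, their proofs and the examples.

\section{Construction of the Comparison Maps.}\label{S2}

The \emph{fold} onto a half-space $H=\{y\cdot\nu\leq a\}\subseteq\R^N$, $|\nu|=1$, is the map $y\mapsto y-2(y\cdot\nu-a)_+\nu$. Let $\mC$ be a nonempty compact convex set. A \emph{Folding Map of $\mC$} is a finite composition of folds onto half-spaces containing $\mC$. It is $1$-Lipschitz and equals the identity on $\mC$. Moreover, $\R^N$ is covered by finitely many closed polyhedra, on each of which it is an affine isometry. We write $\mP^\mC$ for the projection onto $\mC$, and $\|M\|$ for the operator norm of a matrix.

The first result is a version of \cite[Theorem 2.1]{K}; see also Brehm \cite{Br}. We include a short proof of the form we need.

\begin{theorem}[Approximation of the projection by folds]\label{fold}
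For every compact $D\subseteq\R^N$ and $\e>0$ there is a Folding Map $\Phi$ of $\mC$ with $|\Phi-\mP^\mC|\leq\e$ on $D$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{fold}.} Write $\mP=\mP^\mC$ and $\mC_t=\{y:\dist(y,\mC)\leq t\}$.

\begin{claim}\label{c1}
Given $t,\delta>0$ and a bounded set $X$, some Folding Map of $\mC_t$ sends $X$ into $\mC_{t+\delta}$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{c1}.} Choose half-spaces $H_i=\{y\cdot\nu_i\leq a_i\}\supseteq\mC_t$, $1\leq i\leq I$, whose intersection lies in the interior of $\mC_{t+\delta}$. Let $f_i$ be the fold onto $H_i$ and $T=f_I\circ\dots\circ f_1$. Fix $z\in\mC$ and $\rho$ with $X\subseteq B_\rho(z)$. Since $B_t(z)\subseteq H_i$,
\[
|f_i(y)-z|^2=|y-z|^2-4(y\cdot\nu_i-a_i)_+(a_i-z\cdot\nu_i)\ \leq\ |y-z|^2-2t\,|f_i(y)-y| .
\]
So a point of $X$, moved by any succession of these folds, stays in $B_\rho(z)$ and traces a polygonal path of length at most $\rho^2/2t$.

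By compactness there is $\beta>0$ such that each $y\in B_\rho(z)\setminus\mC_{t+\delta}$ is at distance at least $\beta$ from some $H_i$. The path from such a $y$ to $T(y)$ visits $H_i$, so its length is at least $\beta$. Hence, if $m>\rho^2/(2t\beta)$ and $y\in X$, one of $y,T(y),\dots,T^{m-1}(y)$ lies in $\mC_{t+\delta}$. As $T$ does not increase the distance to $\mC$, we get $T^m(X)\subseteq\mC_{t+\delta}$. \qed

\begin{claim}\label{c2}
Let $0<2\delta\leq t$, and let $\Phi$ be $1$-Lipschitz and equal to the identity on $\mC_t$. Then $|\mP(\Phi(y))-\mP(y)|\leq2\delta\sqrt{2\delta/t}$ for all $y\in\mC_{t+\delta}$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{c2}.} We may assume $\Phi(y)\neq y$. Write $y=c+d\nu$ with $c=\mP(y)$, $|\nu|=1$, $t<d\leq t+\delta$, and write $\Phi(y)=y-\lambda e$ with $|e|=1$, $\lambda>0$. The point $z=c+te$ is fixed by $\Phi$, so $|\Phi(y)-z|\leq|y-z|$. This reads $\lambda\leq2(d\,e\cdot\nu-t)$. Hence $\lambda\leq2\delta$ and $e\cdot\nu\geq t/d$.

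The point $y'=c+(d-\lambda\,e\cdot\nu)\nu$ satisfies $\mP(y')=c$, because $\lambda\leq t<d$. Also $|\Phi(y)-y'|\leq2\delta\sqrt{1-t^2/d^2}\leq2\delta\sqrt{2\delta/t}$. Since $\mP$ is $1$-Lipschitz, the claim follows. \qed

\medskip

Now let $0<\tau\leq\e/16$ and $t_j=\e/4+j\tau$. Let $J\geq2$ be minimal with $D\subseteq\mC_{t_J}$. For $1\leq j<J$, Claim \ref{c1} gives a Folding Map $\Phi_j$ of $\mC_{t_{j-1}}$ sending $\mC_{t_{j+1}}$ into $\mC_{t_j}$. Then $\Phi=\Phi_1\circ\dots\circ\Phi_{J-1}$ sends $D$ into $\mC_{\e/2}$. By Claim \ref{c2} with $\delta=2\tau$, we have $|\mP\circ\Phi-\mP|\leq16J\tau\sqrt{\tau/\e}$ on $D$. As $J\tau$ stays bounded when $\tau\to0$, this is at most $\e/2$ for small $\tau$. \qed

\medskip

We next modify Folding Maps so that they become constant on prescribed sets. These sets may lie very close to the ball which is kept fixed.

\begin{theorem}[Collapsing maps]\label{coll}
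Let $0<k<\ell$ and $h=(\ell-k)/\ell$. The set $\{|y|\geq\ell\}$ is covered by at most $(24/h^2)^N$ open sets $V\subseteq\{|y|>k\}$ with the following property. For every nonempty compact $D\subseteq V$ and all small $\e>0$, there is a $1$-Lipschitz map $\Psi:\R^N\to\R^N$ such that:

(i) $\Psi(y)=y$ for $|y|\leq k$;

(ii) $\Psi$ is constant on $D$;

(iii) $\Psi$ coincides with a Folding Map on $\{\dist(\cdot,D)\geq\e\}$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{coll}.} Put $\kappa=(k+\ell)/2$. For $e\in\Sp^{N-1}$ let $c=\kappa e$, let $\mC$ be the convex hull of $\{|y|\leq k\}\cup\{c\}$, and set
\[
V_e\ :=\ \big\{y\ :\ (y-c)\cdot c>k\,|y-c|\big\}.
\]
If $y\in V_e$ and $|z|\leq k$, then $(y-c)\cdot(z-c)<0$. Therefore $\mP^\mC\equiv c$ on $V_e$, and $V_e\cap\mC=\emptyset$.

Let $|y|\geq\ell$ and $|y/|y|-e|\leq h^2/8$. Then $y-c=se+z$, where $s=|y|-\kappa\geq h|y|/2$ and $|z|\leq h^2|y|/8\leq hs/4$. Since $\kappa-k=\ell h/2$ and $\kappa+k<2\ell$,
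\[
(y-c)\cdot c-k|y-c|\ \geq\ s\Big[(\kappa-k)-(\kappa+k)\frac h4\Big]\ >\ 0 .
\]
So the sets $V_e$ cover $\{|y|\geq\ell\}$ when $e$ runs through an $h^2/8$-net of $\Sp^{N-1}$. There is such a net with at most $(24/h^2)^N$ points.

Now let $D\subseteq V_e$ be compact, and let $\e$ be so small that $D'=\{\dist(\cdot,D)\leq\e\}$ lies in $V_e$. By Theorem \ref{fold} there is a Folding Map $\Phi$ of $\mC$ with $|\Phi-c|\leq\e$ on $D'$. Define $\Psi=c$ on $D$ and $\Psi=\Phi$ on $\{\dist(\cdot,D)\geq\e\}$. If $b\in D$ and $\dist(y,D)\geq\e$, the segment $[b,y]$ contains a point $y'$ with $\dist(y',D)=\e$. Then
\[
|\Phi(y)-c|\ \leq\ |y-y'|+\e\ \leq\ |y-b| .
\]
Thus $\Psi$ is $1$-Lipschitz where it is defined. By Kirszbraun's theorem it has a $1$-Lipschitz extension to $\R^N$. Property (i) holds because $\mC\cap D'=\emptyset$. \qed

\begin{lemma}\label{chain}
Let $u\in W^{1,p}_\loc(\Om;\R^N)$ and let $\Psi$ be as in Theorem \ref{coll}. Then $\Psi\circ u\in W^{1,p}_\loc$, and for a.e.\ $x$ we have $D(\Psi\circ u)(x)=M\,Du(x)$ for some $M$ with $\|M\|\leq1$. One may take $M=0$ a.e.\ on $\{u\in D\}$, and $M\in O(N)$ a.e.\ on $\{\dist(u,D)\geq\e\}$.
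\end{lemma}

\begin{proof}
At points where $u$ and $\Psi\circ u$ are approximately differentiable, we have $|D(\Psi\circ u)\zeta|\leq|Du\,\zeta|$ for all $\zeta\in\R^n$. This defines $M$ on the range of $Du$, and we let $M=0$ on the orthogonal complement. For the last assertion, recall that two Sobolev maps have the same gradient a.e.\ on the set where they agree. Apply this to each of the finitely many affine pieces of $\Psi$.
\end{proof}

\section{The Regularity Principles.}\label{S3}

\subsection{The case of integrand invariant in the target.}

Here we consider
\begin{equation}\label{E1}
E(u,\Om)\ =\ \int_\Om\msL\big(x,Du(x)\big)\,dx .
\end{equation}

\noindent\textbf{Hypotheses on the functional \eqref{E1}.} There are $\La\geq1$ and $1\leq p\leq q<\infty$ such that, for a.e.\ $x$ and all $P\in\R^{N\times n}$:
\begin{enumerate}
\item[(A1)] \emph{Almost invariance:} $\msL(x,OP)\leq\msL(x,P)+\La$ for all $O\in O(N)$.
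\item[(A2)] \emph{Coercivity:} $\msL(x,P)\geq|P|^p$ and $\msL(x,0)\leq\La$.
\item[(A3)] \emph{Growth:} for all $a\in\R^N$, $b\in\R^n$ and $M\in\R^{N\times N}$ with $\|M\|\leq1$,
\[
\msL(x,MP+a\otimes b)\ \leq\ \La\big(\msL(x,P)+|a|^q|b|^q+1\big).
\]
\end{enumerate}

\begin{remark}
Every function of $x$ and $P^\top P$ satisfies (A1). Condition \eqref{growth} implies (A2) and (A3) with $q=p$ and a larger $\La$. For a convex invariant integrand, (A3) follows from $q$-growth and the doubling condition $\msL(x,2P)\leq C(\msL(x,P)+1)$, because $M$ is a convex combination of orthogonal matrices.

Hypothesis (A3) also admits sums of minors $\sum_j|\wedge^jP|^{p_j}$ with $p=p_1>p_2>\dots\geq1$, provided $q\geq p$ and $1/q\leq1/p_j-1/p_{j-1}$ for $j\geq2$. This follows from Young's inequality and the bound $|\wedge^j(MP+a\otimes b)|\leq|\wedge^jP|+C|\wedge^{j-1}P||a||b|$.
\end{remark}

\begin{theorem}[Regularity Principle I]\label{RP1}
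Assume (A1)--(A3) and
\begin{equation}\label{pq}
\frac1p-\frac1q\ \leq\ \frac1{n-1}.
\end{equation}
Then every local minimizer of \eqref{E1} is locally bounded.
\end{theorem}

Under standard growth the bound is scale invariant.

\begin{theorem}\label{RP1b}
Assume (A1) and \eqref{growth}, with $1\leq p\leq n$. There is $C=C(n,N,p,\La)$ such that every local minimizer of \eqref{E1} satisfies
\begin{equation}\label{osc}
\operatorname*{ess\,osc}_{B_{R/2}(x_0)}u\ \leq\ C\Big(R^p+R^{p-n}\int_{B_R(x_0)}|Du|^p\Big)^{1/p}
\end{equation}
whenever $B_R(x_0)\Subset\Om$. Consequently, for $\mathcal H^{n-p}$-a.e.\ $x_0\in\Om$, the essential oscillation of $u$ on $B_r(x_0)$ tends to zero as $r\to0$.
\end{theorem}

\begin{remark}
Condition \eqref{pq} is optimal already for $N=1$. If $1<p<n-1$ and \eqref{pq} fails, the even integrand $|(P_1,\dots,P_{n-1})|^p+|P_n|^q$ has unbounded minimizers, by Marcellini \cite{Ma}.
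\end{remark}

\noindent\textbf{Proof of Theorem \ref{RP1}.} Hypothesis (A3) persists, with $2\La$ in place of $\La$, when $q$ is increased. So we may assume $q>p$ in \eqref{pq}. The hypotheses are also preserved by the scaling $u\mapsto u(x_0+R\,\cdot)/R$. Hence it suffices to bound $u$ on $B_{1/2}$ when $B_1\Subset\Om$.

Below, $C$ and $b>1$ denote constants depending only on $n,N,p,q,\La$. We write $f=\msL(\cdot,Du)$ and
\[
A_k=\{|u|>k\},\qquad w_k=(|u|-k)_+,\qquad e(k,r)=\int_{A_k\cap B_r}f+\int_{B_r}w_k^p .
\]
By (A2), $\int_{B_r}(w_k^p+|Dw_k|^p)\leq e(k,r)$.

\begin{claim}\label{c3}
Let $0<k<\ell$ and $0<s<t\leq1$. Let $\eta$ be Lipschitz, with $0\leq\eta\leq1$, $\eta=1$ on $B_s$ and $\eta=0$ outside $B_t$. Then
\begin{equation}\label{cacc}
\int_{A_\ell\cap B_s}f\ \leq\ C\Big(\frac{\ell}{\ell-k}\Big)^{2N}\bigg[\int_{A_k\cap(B_t\setminus B_s)}f+\int_{B_t}w_k^q|D\eta|^q+|A_k\cap B_t|\bigg].
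\end{equation}
\end{claim}

\noindent\textbf{Proof of Claim \ref{c3}.} Take $V,D,\e,\Psi$ as in Theorem \ref{coll}, and set
\[
v\ :=\ u+\eta\,\big(\Psi(u)-u\big).
\]
Then $v=u$, and hence $Dv=Du$, a.e.\ outside $A_k\cap B_t$. Since $\Psi$ is $1$-Lipschitz and fixes $\{|y|\leq k\}$, we have $|\Psi(u)-u|\leq2w_k$. Split $A_k\cap B_t$ into the four sets
\begin{align*}
X_1&=B_s\cap\{u\in D\}, & X_2&=A_k\cap B_s\cap\{0<\dist(u,D)<\e\},\\
X_3&=A_k\cap B_s\cap\{\dist(u,D)\geq\e\}, & X_4&=A_k\cap(B_t\setminus B_s).
\end{align*}
With $M$ as in Lemma \ref{chain},
\[
Dv=\big((1-\eta)I+\eta M\big)Du+\big(\Psi(u)-u\big)\otimes D\eta ,
\]
and the matrix multiplying $Du$ has norm at most $1$. Therefore, almost everywhere,
\[
\msL(\cdot,Dv)\ \leq\
\begin{cases}
\La&\text{on }X_1,\text{ by (A2)},\\
\La(f+1)&\text{on }X_2,\text{ by (A3)},\\
f+\La&\text{on }X_3,\text{ by (A1)},\\
\La\big(f+2^qw_k^q|D\eta|^q+1\big)&\text{on }X_4,\text{ by (A3)}.
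\end{cases}
\]
Minimality gives $\int_{A_k\cap B_t}f\leq\int_{A_k\cap B_t}\msL(\cdot,Dv)$. The integral of $f$ over $X_3$ is finite and appears on both sides with coefficient one. Cancelling it, we find
\[
\int_{X_1}f\ \leq\ \La\int_{X_2}f+\La\int_{X_4}f+2^q\La\int_{B_t}w_k^q|D\eta|^q+\La|A_k\cap B_t| .
\]
As $\e\to0$ the sets $X_2$ decrease to the empty set, so the first term on the right vanishes. Let $D$ increase to $V$, and sum over the sets $V$ covering $\{|y|\geq\ell\}$. This gives \eqref{cacc}. \qed

\begin{claim}\label{c4}
Let $\frac12\leq r<R\leq1$, $k>0$, and let $m\geq1$ be an integer. There are $r\leq s<t\leq R$ and a cut-off $\eta$ as in Claim \ref{c3} such that, with $e=e(k,R)$,
\[
\int_{A_k\cap(B_t\setminus B_s)}f\ \leq\ \frac em,\qquad\quad \int_{B_t}w_k^q|D\eta|^q\ \leq\ \frac{C\,m^{q-1}e^{q/p}}{(R-r)^{q-1+q/p}} .
\]
\end{claim}

\noindent\textbf{Proof of Claim \ref{c4}.} Divide $[r,R]$ into $m$ equal intervals. For one of them, say $[s,t]$, the integral of $f\chi_{A_k}+w_k^p$ over $B_t\setminus B_s$ is at most $e/m$. Set $g(\rho)=\int_{\partial B_\rho}(w_k^p+|Dw_k|^p)$, so that $\int_s^tg\leq e/m$. The set
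\[
S=\big\{\rho\in[s,t]\ :\ g(\rho)\leq2e/(R-r)\big\}
\]
then has measure $|S|\geq(R-r)/2m$. Define $\eta(x)=|S\cap(|x|,\infty)|/|S|$.

By \eqref{pq}, the Sobolev inequality on spheres gives $\int_{\partial B_\rho}w_k^q\leq Cg(\rho)^{q/p}$ for a.e.\ $\rho\in[\frac12,1]$. Hence
\[
\int_{B_t}w_k^q|D\eta|^q\ \leq\ C\,|S|^{1-q}\Big(\frac{2e}{R-r}\Big)^{q/p},
\]
which is the second estimate. \qed

\begin{claim}\label{c5}
There is $\e_0=\e_0(n,N,p,q,\La)>0$ such that, if $K\geq1$ and $e(K,1)\leq\e_0$, then $|u|\leq2K$ a.e.\ on $B_{1/2}$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{c5}.} Set
\[
k_j=K(2-2^{-j}),\quad k_j'=\frac{k_j+k_{j+1}}2,\quad r_j=\frac12+2^{-j-1},\quad e_j=e(k_j,r_j).
\]
The sequence $e_j$ is nonincreasing. We take $\e_0\leq1$, and we may assume $e_j>0$ for all $j$. With $\bar p=pn/(n-1)$, the Sobolev inequality gives $\int_{B_{r_j}}w_{k_j}^{\bar p}\leq Ce_j^{n/(n-1)}$. On $A_{k_j'}$ we have $w_{k_j}\geq2^{-j-2}$. Therefore
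\begin{equation}\label{low}
|A_{k_j'}\cap B_{r_j}|+\int_{B_{r_j}}w_{k_{j+1}}^p\ \leq\ Cb^je_j^{n/(n-1)} .
\end{equation}
Apply Claims \ref{c3} and \ref{c4} with $k=k_j'$, $\ell=k_{j+1}$, $r=r_{j+1}$ and $R=r_j$. Here $\ell/(\ell-k)\leq2^{j+3}$, independently of $K$. Together with \eqref{low} this yields, for every integer $m\geq1$,
\[
e_{j+1}\ \leq\ Cb^j\Big(\frac{e_j}m+m^{q-1}e_j^{q/p}+e_j^{n/(n-1)}\Big).
\]
Let $\vartheta=1/p-1/q$, so that $0<\vartheta\leq1/(n-1)$. Choose $m=\lceil e_j^{-\vartheta}\rceil\leq2e_j^{-\vartheta}$. Since $q/p-\vartheta(q-1)=1+\vartheta$, we obtain
\[
e_{j+1}\ \leq\ Cb^je_j^{1+\vartheta}.
\]
If $e_0\leq C^{-1/\vartheta}b^{-1/\vartheta^2}$, induction gives $e_j\leq b^{-j/\vartheta}e_0\to0$. Hence $w_{2K}=0$ a.e.\ on $B_{1/2}$. \qed

\medskip

By dominated convergence, $e(K,1)\to0$ as $K\to\infty$. So Claim \ref{c5} applies for large $K$, and Theorem \ref{RP1} is proved. \qed

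\medskip

\noindent\textbf{Proof of Theorem \ref{RP1b}.} Let $\xi$ be the mean of $u$ on $B_R(x_0)$, and let $\lambda\geq1$. The map $\tilde u=(u(x_0+R\,\cdot)-\xi)/(\lambda R)$ is a local minimizer for the integrand $\lambda^{-p}\msL(x_0+Rx,\lambda P)$. This integrand satisfies (A1) and \eqref{growth} with the same $\La$. By Poincar\'e's inequality, the quantity $e(1,1)$ of $\tilde u$ is at most $C\lambda^{-p}Y$, where
\[
Y=1+R^{-n}\int_{B_R(x_0)}|Du|^p .
\]
Take $\lambda=C'Y^{1/p}$ with $C'$ large. Claim \ref{c5} gives $|\tilde u|\leq2$ on $B_{1/2}$, which is \eqref{osc}. Finally, for $g\in L^1_\loc$ one has $r^{p-n}\int_{B_r(x_0)}|g|\to0$ at $\mathcal H^{n-p}$-a.e.\ $x_0$; see \cite[Section 2.4.3]{EG}. Apply this to $g=|Du|^p$. \qed

\subsection{The case of integrand isotropic in the domain.}

We return to the general functional \eqref{E}. No symmetry in the target is assumed now.

\medskip

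\noindent\textbf{Hypotheses on the principal part.} Let $1<p\leq n$ and $\La\geq1$, and let $\omega:(0,1)\to[0,\infty)$ satisfy $\omega(\al)\to0$ as $\al\to0$. We call a continuous $G:\R^{N\times n}\to\R$ \emph{admissible} if, for all $P,Z\in\R^{N\times n}$:
\begin{enumerate}
\item[(B1)] \emph{Isotropy:} $G(PO)=G(P)$ for all $O\in O(n)$.
\item[(B2)] \emph{Homogeneity:} $G(tP)=t^pG(P)$ for $t>0$, and $|P|^p\leq G(P)\leq\La|P|^p$.
\item[(B3)] \emph{No convex corners:} for $0<\al<1$,
\[
G(P+\al Z)+G(P-\al Z)\ \leq\ 2G(P)+2\al\,\omega(\al)\big(|P|^p+|Z|^p\big).
\]
\end{enumerate}

\begin{remark}
If $G$ is $C^1$ and satisfies (B2), then (B3) holds for some $\omega$. Indeed, normalize $|P|^p+|Z|^p=1$ and use the uniform continuity of $DG$ on bounded sets. The minimum of finitely many admissible functions is admissible. Thus all positive, $p$-homogeneous, $C^1$ functions of the singular values are covered after multiplication by a constant, and so are their finite minima.
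\end{remark}

\begin{theorem}[Regularity Principle II]\label{RP2}
There are $\gamma,\e_1\in(0,1)$, depending only on $n,N,p,\La,\omega$, with the following property. Suppose that $G$ is admissible and that, for some $K\geq0$,
\begin{equation}\label{close}
\big|\msL(x,y,P)-G(P)\big|\ \leq\ \e_1|P|^p+K
\end{equation}
for a.e.\ $x\in\Om$ and all $y,P$. Then every local minimizer of \eqref{E} belongs to $C^{0,\gamma}_\loc(\Om;\R^N)$.
\end{theorem}

Freezing $x$ in small balls gives the next statement.

\begin{corollary}
Let $G(x,P)$ be continuous, with every $G(x,\cdot)$ admissible for the same $p,\La,\omega$. If $|\msL(x,y,P)-G(x,P)|\leq\e|P|^p+K_\e$ for every $\e>0$, then every local minimizer of \eqref{E} belongs to $C^{0,\gamma}_\loc(\Om;\R^N)$.
\end{corollary}

\noindent\textbf{Proof of Theorem \ref{RP2}.} Let $B_R\Subset\Om$ be a ball, centred at the origin after a translation. The function $I(r)=\int_{B_r}G(Du)$ is absolutely continuous on $[0,R]$.

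\begin{claim}\label{c6}
There is $C_0=C_0(n,N,p)$ with the following property. If $I$ is differentiable at $r\in(0,R)$ and $0<\al<1$, there are maps $v_\delta\in W^{1,p}_\loc(\Om;\R^N)$, equal to $u$ outside $B_r$, such that
\[
\limsup_{\delta\to0}\int_{B_r}G(Dv_\delta)\ \leq\ \frac{1+C_0\,\al\,\omega(\al)}{n-p+\al p}\ rI'(r).
\]
\end{claim}

\noindent\textbf{Proof of Claim \ref{c6}.} For $s\leq0$ and $\theta\in\Sp^{n-1}$ put
\[
U(s,\theta)=u(re^s\theta),\qquad \Pi(s,\theta)=re^sDu(re^s\theta)=\partial_sU\otimes\theta+D_\theta U .
\]
Here $D_\theta U$ is the tangential gradient, so $(D_\theta U)\theta=0$. Let $0<\delta\leq1$ and $T=(-\delta,0)\times\Sp^{n-1}$. Let $\xi$ be the mean of $U$ over $T$, and set $Z=(U-\xi)\otimes\theta$. Poincar\'e's inequality on $(-1,0)\times\Sp^{n-1}$, rescaled in $s$, gives
\begin{equation}\label{poin}
\int_T|Z|^p\ \leq\ C\int_T|\Pi|^p\ \leq\ C\int_TG(\Pi),
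\end{equation}
with $C$ independent of $\delta$.

We fold the half-line $(-\infty,0]$ onto $[-\delta,0]$ by $\sigma(s)=-\dist(s,2\delta\mathbb Z)$, and define
\[
v_\delta(re^s\theta)\ :=\ \xi+e^{\al s}\big(U(\sigma(s),\theta)-\xi\big),\qquad s\leq0 .
\]
This map is locally $W^{1,p}$ away from the origin, and it equals $u$ for $s=0$. Its gradient is given by
\[
re^sDv_\delta\ =\ e^{\al s}\big(\sigma'\,\partial_sU\otimes\theta+D_\theta U+\al Z\big),
\]
where $U$ and $Z$ are evaluated at $(\sigma(s),\theta)$. Where $\sigma'=1$, the bracket equals $\Pi+\al Z$. Where $\sigma'=-1$, it equals $(\Pi-\al Z)R_\theta$, with $R_\theta$ the reflection of $\R^n$ in the hyperplane $\theta^\perp$. By (B1) and (B2), with $\mu=n-p+\al p>0$,
\[
\int_{B_r}G(Dv_\delta)=r^{n-p}\int_{-\infty}^0e^{\mu s}\int_{\Sp^{n-1}}G\big(\Pi(\sigma(s),\theta)+\sigma'(s)\,\al Z(\sigma(s),\theta)\big)\,d\theta\,ds .
\]
On each interval $[-2(j+1)\delta,-2j\delta]$, the map $\sigma$ runs through $[-\delta,0]$ once in each direction, and $e^{\mu s}\leq e^{-2j\mu\delta}$. Summing over $j\geq0$, and then using (B3) and \eqref{poin}, we get
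\begin{align*}
\int_{B_r}G(Dv_\delta)\ &\leq\ \frac{r^{n-p}}{1-e^{-2\mu\delta}}\int_T\big[G(\Pi+\al Z)+G(\Pi-\al Z)\big]\\
&\leq\ \frac{2\big(1+C_0\al\,\omega(\al)\big)}{1-e^{-2\mu\delta}}\ r^{n-p}\int_TG(\Pi)\\
&\leq\ \frac{2\big(1+C_0\al\,\omega(\al)\big)}{1-e^{-2\mu\delta}}\ e^{(n-p)\delta}\big(I(r)-I(re^{-\delta})\big).
\end{align*}
In particular $Dv_\delta\in L^p(B_r)$. Summation over the same intervals shows $v_\delta\in L^p(B_r)$. A point is removable for $W^{1,p}$ when $n\geq2$, so $v_\delta\in W^{1,p}(B_r)$. We extend $v_\delta$ by $u$ and let $\delta\to0$. \qed

\medskip

Since $\omega(\al)\to0$, we can fix $\al$ with $C_0\,\omega(\al)\,n<p/2$. Put $\gamma=\al/2$ and $\nu=n-p+\gamma p<n$. Then $(1+C_0\al\,\omega(\al))\nu<n-p+\al p$. So we can fix $\e_1$ such that
\[
\frac{1+\e_1}{1-\e_1}\cdot\frac{1+C_0\,\al\,\omega(\al)}{n-p+\al p}\ \leq\ \frac1\nu .
\]
By \eqref{close} and (B2), $(1-\e_1)G-K\leq\msL\leq(1+\e_1)G+K$. Comparing $u$ with $v_\delta$ and letting $\delta\to0$, we find
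\[
\nu I(r)\ \leq\ rI'(r)+CKr^n\qquad\text{for a.e. }r\in(0,R).
\]
Thus $(r^{-\nu}I)'\geq-CKr^{n-\nu-1}$, and integration gives
\[
\int_{B_r}|Du|^p\ \leq\ I(r)\ \leq\ r^{\,n-p+\gamma p}\big(R^{-\nu}I(R)+CKR^{n-\nu}\big),\qquad0<r<R .
\]
The centre of the ball was arbitrary. Morrey's Dirichlet growth theorem now shows that $u\in C^{0,\gamma}_\loc$. \qed

\begin{remark}
A nonconvex functional may have no minimizers. Theorems \ref{RP1b} and \ref{RP2} then apply to the weak limits of minimizing sequences. To see this, let $\msL=\msL(x,P)$ satisfy \eqref{growth} with $p>1$, on a bounded Lipschitz domain with Dirichlet data. By the relaxation theorem \cite[Chapter 9]{D}, such limits minimize the integral of
\[
Q\msL(x,P)=\inf\Big\{\frac1{|B_1|}\int_{B_1}\msL\big(x,P+D\phi(z)\big)\,dz\ :\ \phi\in W^{1,\infty}_0(B_1;\R^N)\Big\}.
\]
This formula preserves \eqref{growth}, (A1), (B1) and (B2). Averaging (B3) at $P+D\phi$ shows that $QG$ satisfies (B3) with $\La\omega$ in place of $\omega$. Lastly, \eqref{close} passes to $Q\msL$ and $QG$ with $\La\e_1$ in place of $\e_1$. So it suffices to decrease $\e_1$ and $\gamma$.
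\end{remark}

\subsection{Sharpness of the conclusions.}

In the following examples $N=n$, $r=|x|$ and $\theta=x/r$.

\begin{example}[Theorem \ref{RP1b} does not give continuity everywhere]
Let $1<p<n$, $a=\sqrt{n-1}$ and $\kappa=a/(n-p)$. The integrand
\[
\msL(x,P)=\big(|P(I-\theta\otimes\theta)|+(1+\kappa)|P\theta|\big)^p
\]
is convex and $O(N)$-invariant, and it satisfies \eqref{growth}. For $u(x)=\theta$ we have $Du=(I-\theta\otimes\theta)/r$. The matrix
\[
S=p\,(a/r)^{p-1}\big(a^{-1}(I-\theta\otimes\theta)+\kappa\,\theta\otimes\theta\big)
\]
is a subgradient of $\msL(x,\cdot)$ at $Du$. For radial functions $A,B$, the divergence of $A(I-\theta\otimes\theta)+B\,\theta\otimes\theta$ is $(B'+(n-1)(B-A)/r)\theta$. Hence $\operatorname{div}S=0$ away from the origin. Since $|S|\leq Cr^{1-p}$ and $p<n$, this holds in distributions, and $S\in L^{p/(p-1)}_\loc$. So $u$ is a discontinuous local minimizer.
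\end{example}

The last two examples are calibrated by a null Lagrangian, in the spirit of Lin \cite{L}. Let $\lambda_1,\dots,\lambda_n$ be the singular values of $P$. Then
\begin{equation}\label{null}
\mathcal N(P):=\tr\wedge^2P\ \leq\ \sum_{i<j}\lambda_i\lambda_j ,
\end{equation}
because the products $\lambda_i\lambda_j$ are the singular values of $\wedge^2P$. Equality holds if $P$ is symmetric and nonnegative. The integral of $\mathcal N(Du)$ is unchanged by compactly supported $W^{1,2}$ perturbations. So, if $G\geq\max\{\mathcal N,c|P|^2\}$ for some $c>0$, every $u\in W^{1,2}_\loc$ with $G(Du)=\mathcal N(Du)$ is a local minimizer.

\begin{example}[Hypothesis (B3) cannot be dropped]
For $n\geq3$, let
\[
G(P)=\max\Big\{\sum_{i<j}\lambda_i\lambda_j,\ \tfrac12|P|^2\Big\}.
\]
This function is polyconvex and has both symmetries \eqref{sym}. Moreover, $2G$ satisfies (B2) with $p=2$. The gradient of $u(x)=\theta$ is symmetric, with eigenvalues $1/r,\dots,1/r,0$. Hence $G(Du)=\mathcal N(Du)$, and $u$ is a discontinuous local minimizer.
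\end{example}

\begin{example}[The H\"older exponent can be arbitrarily small]
Let $0<\al<1$ and $\delta=\al/\sqrt n$. Put $h(t)=\sqrt t$ for $t\geq\delta^2$ and $h(t)=(t+\delta^2)/2\delta$ for $t\leq\delta^2$, so that $h\in C^1(\R)$. Define
\[
G(P)=\sum_{i<j}s_is_j,\qquad s_i=|P|\,h\big(\lambda_i^2/|P|^2\big)\ \geq\ \max\{\lambda_i,\delta|P|/2\}.
\]
With $W=P^\top P/|P|^2$ we have $2G=|P|^2\big[(\tr h(W))^2-\tr h^2(W)\big]$. So $G$ is $C^1$, and a multiple of it is admissible with $p=2$. It has both symmetries \eqref{sym}, and $G\geq\mathcal N$ by \eqref{null}.

The gradient of $u(x)=r^{\al}\theta$ is symmetric and positive, and all its eigenvalues are at least $\delta|Du|$. Hence $G(Du)=\mathcal N(Du)$. So $u$ is a local minimizer, and it is not H\"older continuous with any exponent larger than $\al$.
\end{example}

\end{document}
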